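\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Automorphism groups of Steiner triple systems]
{Automorphism groups of Steiner triple systems:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Steiner triple system $V$ on $v\ge3$ points lies in a Steiner triple
system $U$ of any given order $u\ge 6v^3$ with $u\equiv1$ or $3\pmod 6$, in
such a way that $\Aut U$ preserves $V$ and restricts isomorphically onto
$\Aut V$. With a much larger bound on $u$ this is a theorem of Doyen and
Kantor. We deduce it from the Doyen--Wilson theorem by a short elementary
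argument.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Mendelsohn \cite{Me}, every finite group occurs as the full
automorphism group of a Steiner triple system (STS). Doyen and Kantor
\cite{DK} showed that the order of that system, its number of points, can be
any sufficiently large \emph{admissible} integer. Here admissible means
positive and congruent to $1$ or $3$ modulo $6$.

\begin{theorem}[Doyen--Kantor]\label{groups}
Let $G$ be a finite group. Every sufficiently large admissible integer is the
order of an STS whose automorphism group is isomorphic to $G$.
\end{theorem}

They obtained this by applying their main result \cite[Theorem~1.2]{DK} to
Mendelsohn's system. The purpose of this note is to give a short proof of that
result. Only the last sentence of the following statement is new.

\begin{theorem}\label{main}
For every STS $V$ there is an integer $N_V$ with the following property. For
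each admissible $u\ge N_V$, some STS $U$ of order $u$ contains $V$ as an
$\Aut U$-invariant subsystem, and restriction to $V$ is an isomorphism
$\Aut U\to\Aut V$. If $V$ has order $v\ge3$ then one can take $N_V=6v^3$.
\end{theorem}

Earlier, Cameron \cite{Ca} had combined a construction of Moore \cite{Mo} with
the Doyen--Wilson theorem \cite{DW} to embed $V$, for each admissible
$u>6v^2$, in an STS of order $u$ to which all automorphisms of $V$ extend. The
difficulty in Theorem~\ref{main} is to exclude any further automorphisms.

Moore's system is a union of $v$ copies of an STS $Y$, glued along a subsystem
$X$, and it depends on a labeling of $Y-X$ by a cyclic group. We keep the
overall plan of \cite{DK}: show that an automorphism permutes the copies of
$Y$, deduce that it is affine on the labels, and choose the labeling so that
only the identity survives. Most of the work in \cite{DK} goes into the first
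step, for which both $V$ and $Y$ are enlarged until they contain many
projective spaces.

Here nothing is enlarged, and the structure of $V$, $X$ and $Y$ is arbitrary.
We merely take $X$ small. Lagrange's theorem then forces a subsystem of order
$|Y|$ to contain $X$, after which one suitably labeled triple identifies the
copies of $Y$ (Proposition~\ref{copies}). The orders of $X$ and $Y$ come from
a single division with remainder. Remark~\ref{comparison} compares the two
proofs in more detail.

\section{Background}

We use the same letter for an STS and its set of points. A \emph{subsystem} is
a set of points that contains the triple through any two of its members.

\subsection{The Doyen--Wilson theorem}
For $v\ge3$ this is the only result that the proof of Theorem~\ref{main}
quotes. It is also used in \cite{Ca} and \cite{DK}.

\begin{theorem}[\cite{DW}]\label{DW}
If $x$ and $y$ are admissible and $y\ge2x+1$, then some STS of order $y$ has a
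subsystem of order $x$.
\end{theorem}

\subsection{Moore's construction}\label{Moore}
Let $V$ and $Y$ be STSs and let $X$ be a proper subsystem of $Y$. Put
$n:=|Y-X|$, and identify $Y-X$ with the additive group $A:=\Z/n\Z$ by any
bijection, called a \emph{labeling}. Set
\[
U:=X\cup(V\times A),\qquad Y_p:=X\cup(\{p\}\times A)\quad\text{for }p\in V.
\]
Let $\iota_p\colon Y\to Y_p$ be the bijection that fixes $X$ pointwise and
sends $a\in A$ to $(p,a)$. The triples of $U$ are
\begin{itemize}
\item[(M1)] the images of the triples of $Y$ under the maps $\iota_p$, and
\item[(M2)] the sets $\{(p,a),(q,b),(r,c)\}$ such that $\{p,q,r\}$ is a triple
of $V$ and $a+b+c=0$.
\end{itemize}
Two points in a common $Y_p$ lie in exactly one triple, of type (M1), and any
other two points lie in exactly one triple, of type (M2). So $U$ is an STS of
order $|X|+n|V|$, each $\iota_p$ is an isomorphism onto a subsystem, and
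$V\times\{0\}$ is a subsystem isomorphic to $V$.

As in \cite{Ca}, each $g\in\Aut V$ gives an automorphism $\hat g$ of $U$ that
fixes $X$ pointwise and sends $(p,a)$ to $(p^g,a)$.

\section{Proof of Theorem~\ref{main}}

We choose $X$, $Y$ and a labeling (Sections~\ref{choice} and~\ref{labels}),
and then show that the maps $\hat g$ are the only automorphisms of $U$
(Sections~\ref{finding} and~\ref{AutU}). Until Section~\ref{end}, assume that
$v:=|V|\ge3$ and that $u\ge6v^3$ is admissible.

\subsection{Choosing $X$ and $Y$}\label{choice}
Write $u=6vk+x$ with $0\le x<6v$, and put $n:=6k$. Since $k\ge v^2$, we have
\begin{equation}\label{numbers}
u=x+vn,\qquad 6\mid n,\qquad n\ge 6v^2>vx.
\end{equation}
Both $x$ and $x+n$ are congruent to $u$ modulo $6$, hence admissible, and
$x+n\ge2x+1$. By Theorem~\ref{DW} there is an STS $Y$ of order $x+n$ with a
subsystem $X$ of order $x$.

\subsection{Labeling}\label{labels}
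Put $m:=n/2$, so that $3\mid m$ and $m\ge27$. Fix a point $\infty\in X$. The
triples through $\infty$ that are not contained in $X$ partition $Y-X$ into a
set $P$ of $m$ pairs. Label $Y-X$ by $A=\Z/n\Z$ so that the members of $P$ are
\begin{equation}\label{pairs}
\begin{gathered}
\{0,1\},\qquad \{3,m\},\qquad \{m+1,m+3\},\\
\text{and}\quad\{a,a+m\}\quad\text{for } 0\le a<m,\ a\ne0,1,3.
\end{gathered}
\end{equation}
This is possible because the listed pairs partition $A$.

\begin{lemma}\label{affine}
Suppose that $\varphi\in\Aut Y$ acts on $A$ as $a\mapsto\lambda a+\mu$, where
$\lambda,\mu\in\Z/n\Z$. Then $\varphi=1$.
\end{lemma}

\begin{proof}
As $\varphi$ is injective, $\lambda$ is a unit. In particular $\lambda$ is
odd, so $\lambda m=m$ and $\varphi$ permutes the $m$ pairs $\{a,a+m\}$. More
than half of these pairs belong to $P$, so $\varphi$ sends some member of $P$
to a member of $P$. Therefore $\varphi$ fixes $\infty$, and hence
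permutes~$P$.

The only pair in \eqref{pairs} whose difference is a unit is $\{0,1\}$, since
the other differences are $\pm(m-3)$, $\pm2$ and $m$. Thus $\varphi$ preserves
$\{0,1\}$, and acts on $A$ as $a\mapsto a$ or as $a\mapsto1-a$. The second map
sends $\{m+1,m+3\}\in P$ to $\{m,m-2\}\notin P$. So $\varphi$ is the identity
on $A$. It also fixes each $z\in X$, because the triple through $z$ and $0$
has two points in $A$.
\end{proof}

From now on $U$ is the STS that Section~\ref{Moore} builds from $V$, $X$, $Y$
and this labeling. By \eqref{numbers} its order is $u$.

\subsection{Finding the subsystems $Y_p$}\label{finding}

\begin{prop}\label{copies}
For each $t\in V$, the only subsystem of $U$ of order $x+n$ containing $(t,0)$
is $Y_t$.
\end{prop}

\begin{proof}
Suppose that $W$ is another one. Put
\[
W_p:=\{a\in A\mid (p,a)\in W\},\qquad S:=\{p\in V\mid W_p\ne\emptyset\}.
\]
Then $t\in S$, and $|S|\ge2$ because $W\not\subseteq Y_t$. For $p\in S$ let
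$H_p$ be the subgroup of $A$ generated by the differences of elements of
$W_p$.

Let $p,q\in S$ be distinct, let $\{p,q,r\}$ be a triple of $V$, and take
$a,a'\in W_p$ and $b\in W_q$. By (M2), joining $(p,a)$ to $(q,b)$ gives
$(r,-a-b)\in W$, and joining this point to $(p,a')$ gives $(q,b+a-a')\in W$.
Hence $W_q$ is invariant under translation by $H_p$, and
\[
b+H_p\subseteq W_q\subseteq b+H_q .
\]
By symmetry $H_p=H_q$. Thus the sets $W_p$, $p\in S$, are cosets of a single
subgroup $H$ of $A$.

Counting the points of $W$ gives $x+n=|W\cap X|+|S||H|$, that is,
\[
|X-W|=|S||H|-n .
\]
So $|X-W|$ is a multiple of $|H|$. Moreover $|S||H|\ge n$, so
$|H|\ge n/v>x\ge|X-W|$ by \eqref{numbers}. It follows that $X\subseteq W$ and
$|S||H|=n$.

Now $W$ contains $\infty$ and $(t,0)$, so it contains $(t,1)$ by
\eqref{pairs}. Then $1\in H$, whence $|H|=n$ and $|S|=1$, a contradiction.
\end{proof}

\subsection{$\Aut U$}\label{AutU}

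\begin{prop}\label{all}
$\Aut U=\{\hat g\mid g\in\Aut V\}$.
\end{prop}

\begin{proof}
Let $h\in\Aut U$. The $v$ subsystems $(Y_p)^h$ cover $U$. For each $t\in V$
one of them therefore contains $(t,0)$, and equals $Y_t$ by
Proposition~\ref{copies}. So $h$ permutes the subsystems $Y_p$ and preserves
their intersection $X$. Consequently
\[
(p,a)^h=(p^g,f_p(a))\qquad\text{for } p\in V,\ a\in A,
\]
where $g$ is a permutation of $V$ and each $f_p$ is a permutation of $A$.

Let $\{p,q,r\}$ be a triple of $V$ and let $a+b+c=0$. The image of the triple
$\{(p,a),(q,b),(r,c)\}$ has three different first coordinates, so it is of
type (M2). This shows that $g\in\Aut V$ and that
\[
f_p(a)+f_q(b)+f_r(c)=0\qquad\text{whenever } a+b+c=0 .
\]
Applying this to $(a+1,0,-a-1)$ and to $(a,1,-a-1)$, and subtracting, we get
\[
f_p(a+1)-f_p(a)=f_q(1)-f_q(0)\qquad\text{for all } a\in A.
\]
Hence $f_p$ has the form $a\mapsto\lambda a+\mu$. This holds for every
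$p\in V$, since every point of $V$ lies in a triple.

Finally, the composite
\[
Y\xrightarrow{\ \iota_p\ }Y_p\xrightarrow{\ h\ }Y_{p^g}
\xrightarrow{\ \iota_{p^g}^{-1}\ }Y
\]
is an automorphism of $Y$ that acts on $A$ as $f_p$. By Lemma~\ref{affine} it
is the identity. Thus $h$ fixes $X$ pointwise and every $f_p$ is the identity,
so $h=\hat g$.
\end{proof}

\subsection{Completion of proof}\label{end}
Identify $V$ with the subsystem $V\times\{0\}$ of $U$. Each $\hat g$ preserves
this subsystem and restricts to $g$ on it. So Proposition~\ref{all} proves
Theorem~\ref{main} for $v\ge3$, with $N_V=6v^3$.

In the degenerate case $v\le1$ we have $\Aut V=1$. There is an STS $V'$ of
order $15$ with $\Aut V'=1$ (see \cite{LR}). Regard $V$ as a subsystem of $V'$
and apply the case just proved to $V'$. \qed

\begin{remark}[Bounds]
The bound for $N_V$ obtained in \cite[Section~3.5]{DK} is $O(v^{175})$. Our
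bound $6v^3$ exceeds Cameron's bound for merely extending automorphisms by a
factor of $v$. That factor is spent on the inequality $n/v>x$ in the proof of
Proposition~\ref{copies}.
\end{remark}

\begin{remark}[Comparison with earlier work]\label{comparison}
The idea of excluding affine maps by a choice of labeling is from
\cite[Section~3.1.3]{DK}, though the labeling \eqref{pairs} is different. The
proof of Proposition~\ref{all} is a shortened form of the argument in
\cite[Section~3.4]{DK}. The appearance of cosets in Proposition~\ref{copies}
is the standard description of the Latin subsquares of a group table. For
another embedding problem, Horsley and Webb \cite[Lemma~9]{HW} also label
points by a cyclic group so as to keep cosets from being subsystems.

The new step is to combine the cosets with a small $X$ and the triple
$\{\infty,0,1\}$. This makes four parts of \cite{DK} unnecessary: the
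construction of systems $Y$ with many $PG(3,2)$ subsystems (Section~2.2
there), the enlargement of $V$ by the rigid systems of \cite{Ka}
(Section~2.3), the congruences and estimates that these two constructions
impose (Sections~3.1.1 and~3.1.2), and the classification of the $PG(2,2)$
subsystems of $U$ (Section~3.2).
\end{remark}

\end{document}
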